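# Radiative acceleration of a dark soliton in a weak optical lattice, and the effect of Bragg reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy lost by a dark soliton moving through a weak optical lattice is derived, with error bounds, from the nonlinear one-dimensional Gross–Pitaevskii equation. The result holds for every lattice period and every nonzero soliton speed, up to any fixed multiple of the time $1/\epsilon$, where $\epsilon$ is the lattice amplitude. In general the soliton radiates at a constant, explicit rate and accelerates uniformly. The acceleration-squared law for the mean power emerges for long lattice periods and for slow solitons. When the soliton moves at one third of the phase velocity of sound at the zone boundary, the lattice reflects the emitted sound back onto it and first-order perturbation theory fails. The motion then obeys a closed equation with a Bessel-function memory kernel, and forward emission can be suppressed.

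## 1. Introduction

An optical lattice gives an atomic Bose–Einstein condensate a density modulation of adjustable depth and period. Dark solitons, which have been created in such condensates [1], probe this modulation on the scale of the healing length.

On a uniform one-dimensional background a dark soliton keeps its speed. An inhomogeneous background makes it emit sound, and since its energy falls as its speed rises, emission accelerates it. Parker, Proukakis, Barenghi and Adams [2] simulated this instability in a harmonic trap with an optical lattice. They found a power proportional to the squared acceleration, with a fitted coefficient, until the sound returns to the soliton. The decay was fastest for a lattice wavelength of about ten healing lengths and was absent for tight lattices. Further simulations appear in [3].

Analytical treatments of the emission have been formal. Acceleration-squared laws have been derived for unstable optical solitons [4] and for slowly varying traps [5, 6]. Closest to the present problem, Bilas and Pavloff [7] calculated the first-order sound field produced by a localised obstacle and applied it to disorder. Emission by bright solitons in lattices was studied in [8].

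On the rigorous side, the free soliton is orbitally and asymptotically stable [9]. Recent work by Holmer and Malik [10] justifies a particle law, and identifies the emitted sound, for a slowly varying field coupled to the momentum density. Their estimate allows an error of order one in the position, which is the size of the radiative displacement sought here.

We prove a radiation law for the lattice, together with its reaction on the soliton, in the nonlinear equation. Away from Bragg resonance the emission amplitude is the lattice counterpart of that in [7], and we do not claim it as new. The new results are the nonlinear theorem and the law that replaces first-order theory at resonance. The latter includes the reabsorption of sound.

Section 2 sets up the model and Section 3 states the result. Sections 4 and 5 derive the effects of the lattice period and of Bragg reflection. Section 6 bounds the nonlinear corrections, which completes the proof, and Section 7 concludes.

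## 2. Theory

We measure length, speed and energy per atom in units of the healing length $\xi$, the sound speed and the chemical potential $\mu$. The Gross–Pitaevskii (GP) equation is

$$i\psi_t=-\tfrac12\psi_{xx}+(|\psi|^2-1+\epsilon\cos kx)\psi .\tag{1}$$

The lattice $V_0\sin^2(2\pi x/\lambda)$ of [2] corresponds to $\epsilon=V_0/2\mu$ and $k=4\pi\xi/\lambda$, once its mean is absorbed in $\mu$ and the origin is shifted. No trap is included.

Let $U=(n,u)$ denote the density and flow velocity. For small $\epsilon$ the implicit function theorem gives a periodic ground state
$$U_g=(n_g,0)=(1,0)+\epsilon G+O(\epsilon^2),\qquad G=\left(-\frac{\cos kx}{1+k^2/4},\,0\right).$$
The conserved energy above this state is

$$H=\frac12\int\Big[nu^2+n_g\big(\partial_x\sqrt{n/n_g}\big)^2+(n-n_g)^2\Big]dx .\tag{2}$$

While $n>0$, equation (1) is equivalent to

$$U_t=-\partial_x\sigma H'(U),\qquad H'(U)=\Big(\frac{u^2}2+n-1+\epsilon\cos kx-\frac{(\sqrt n)_{xx}}{2\sqrt n},\ nu\Big),\tag{3}$$

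where $\sigma$ exchanges the two components. The Hessian $H''(U)$ does not contain the lattice. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ product, and $|r|^2=r_1^2+r_{1x}^2+r_2^2$, $\|r\|^2=\int|r|^2dx$.

For $\epsilon=0$, the soliton of speed $0<v<1$ at position $X$ is $\psi=\Theta+iv$. Here $\Theta=\beta\tanh\beta y$, $y=x-X$ and $\beta=\sqrt{1-v^2}$. Its energy is $\frac43\beta^3$ and its profile is

$$Q=(n_Q,\ v-v/n_Q),\qquad n_Q=v^2+\Theta^2,\qquad \tilde Q=Q-(1,0).\tag{4}$$

At $\epsilon=0$ it satisfies $H'(Q)=v\sigma\tilde Q$. Differentiating this relation and the energy gives, for $L=H''(Q)-v\sigma$,

$$LQ'=0,\qquad L\partial_vQ=\sigma\tilde Q,\qquad\langle\sigma\tilde Q,\partial_vQ\rangle=-4\beta .\tag{5}$$

We use one published estimate [9; see §1.2 of the 2015 paper]. If $\langle\sigma\tilde Q,r\rangle=0$, then $\langle Lr,r\rangle$ is at least a positive constant times the squared distance, in the norm $\|\cdot\|$, from $r$ to the line spanned by $Q'$. Consequently

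$$\langle Lr,r\rangle\ge C^{-1}\|r\|^2-C\langle\sigma\tilde Q,r\rangle^2\qquad\text{whenever }\langle Q',r\rangle=0 .\tag{6}$$

## 3. Soliton acceleration and sound emission in the lattice

Sound has frequency $\omega(q)=|q|\sqrt{1+q^2/4}$. The soliton is driven at frequency $\Omega=kv$, so it can emit the two wavenumbers $q_+>0>q_-$ that satisfy

$$\omega(q_\pm)=v(q_\pm+k).\tag{7}$$

For each wave put
$$c_j=\omega(q_j)/q_j,\quad s_j=c_j-v,\quad v_j=\omega'(q_j)-v,\quad p_j=q_j+k ,$$
and define

$$P=P_++P_-,\qquad P_\pm=\frac{\pi^2k^4}{32\,s_\pm^2\,|v_\pm|\,\sinh^2(\pi p_\pm/2\beta)} .\tag{8}$$

Since $\omega(q)>v|q|$, we always have $|q_-|<k/2$. The forward wave lies on the zone boundary $q_+=k/2$ exactly when

$$3v=\sqrt{1+k^2/16}.\tag{9}$$

We call this *resonance*. In that case define $g$, $\gamma$, an angle $0<\vartheta<\pi$ and a kernel $\mathcal K$ by

$$g=\frac{k}{24v},\qquad\gamma=g\sqrt{1-\frac{v^2}{\omega'(k/2)^2}},\qquad e^{i\vartheta}=\frac{1-5v^2+ik\beta/4}{4v^2},\tag{10}$$

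$$\mathcal K(\tau)=\frac4\tau\sum_{m\ge1}(-1)^m\,m\,e^{-2im\vartheta}J_{2m}(\gamma\tau).\tag{11}$$

Following [2], we define the soliton energy $E_s$ by restricting the energy integral to a window around the soliton. Its half-width may be anything between $\ln^2(1/\epsilon)$ and $\epsilon^{-1/2}$.

**Theorem.** *Fix $0<v<1$, $k>0$, $\tau_0>0$, $C_0>0$ and $0<\alpha<1/6$. Let $U(0)-U_g$ and all its derivatives be square integrable. Suppose that for some $X_0$*

$$\|U(0)-U_g-\tilde Q(\cdot-X_0)\|\le C_0\epsilon^{2/3},\qquad H=\tfrac43\beta^3-4v\beta\epsilon\Delta,\qquad|\Delta|\le C_0 .\tag{12}$$

*Let $D(\tau)$ and $\mathcal E(\tau)$ solve*

$$D'=\Delta+\frac{\mathcal E}{4v\beta},\qquad D(0)=X_0,\qquad\mathcal E(0)=0,\tag{13}$$

$$\mathcal E'(\tau)=\begin{cases}P&\text{off resonance},\\[2pt]\displaystyle P+P_+\,\mathrm{Re}\int_0^\tau\mathcal K(\tau-\tau')\,e^{ip_+[D(\tau)-D(\tau')]}\,d\tau'&\text{at resonance}.\end{cases}\tag{14}$$

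*Then for small $\epsilon$ and $0\le t\le\tau_0/\epsilon$ the density stays positive, and there is a soliton position $X(t)$ such that*

$$X(t)=vt+D(\epsilon t)+O(\epsilon^\alpha),\tag{15}$$

$$E_s(t)=H-\epsilon\,\mathcal E(\epsilon t)+O(\epsilon^{1+\alpha}),\tag{16}$$

$$\big\|U-U_g-\tilde Q(\cdot-X)-\epsilon S\big\|_{L^2}=O(\epsilon^{1/2+\alpha}).\tag{17}$$

*Here $S$ is the sound field (25). The density minimum lies within $O(\epsilon^{1/4})$ of $X$.*

The right side of (14) is bounded, and Lipschitz in $D$, on $[0,\tau_0]$. Picard iteration therefore gives a unique solution with bounded $D'$. The imprinted state $\sqrt{n_g}\,(\Theta+iv)$ satisfies (12). At resonance, the parameter $\Delta$ covers speeds within $O(\epsilon)$ of (9).

Off resonance, the soliton loses energy at the mean rate $\epsilon^2P$, and

$$X(t)=X_0+(v+\epsilon\Delta)t+\frac{\epsilon^2P}{8v\beta}\,t^2+O(\epsilon^\alpha).\tag{18}$$

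As $\tau_0$ is arbitrary, the theorem covers radiative displacements of any fixed number of healing lengths. In both cases $P_->0$, so the norm of the sound field eventually exceeds any given multiple of $\sqrt\epsilon$. This proves the dynamical instability for every speed and period: no state satisfying (12) travels without radiating.

## 4. Effect of the lattice period on the emitted power

For uniform motion $X=vt+\text{const}$, the first-order field obeys

$$\partial_tU_1=-\partial_y\sigma\big[LU_1+(\cos kx,0)\big]\tag{19}$$

in the soliton frame. Its homogeneous solutions are known [11, 7]. Let $c^2=1+q^2/4$ and $s=c-v$. The pair $e^{iqy}(q/2\pm s+i\Theta)^2$ solves the Bogoliubov equations of the soliton with frequency $qs$, also for complex $q$. This follows by substitution, using $\Theta'=\beta^2-\Theta^2$ and $s^2+2vs=\beta^2+q^2/4$.

In the variables $(n,u)$ this mode is $Z=e^{iqy}m(y)$. Multiplying the two members of the pair by $\Theta\mp iv$ and adding gives its density component. With a convenient normalisation,

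$$m_1=\frac{q^2\Theta+2\Theta\Theta'+2iq\Theta^2-2ivqs}{2iq|s|}.\tag{20}$$

For real $q$,

$$m\to e^{\mp i\vartheta_q}(1,c)\quad(y\to\pm\infty),\qquad e^{i\vartheta_q}=\frac{1-vc+iq\beta/2}{|s|},\tag{21}$$

exponentially fast. Sound thus crosses the soliton with only a phase shift. We write $Z_j$, $m_j$ and $\vartheta_j$ for the mode, profile and phase at $q=q_j$.

**Lemma.** *Equation (19) has a solution*

$$U_1=G+\mathrm{Re}\big[e^{-ikX}W(y)\big],\qquad W-b_\pm Z_\pm\to0\ \text{ exponentially as }y\to\pm\infty,\tag{22}$$

*where*

$$b_j=\frac{-i\pi k^2}{4c_j|s_j||v_j|\sinh(\pi p_j/2\beta)}.\tag{23}$$

*Proof.* The field $G$ solves (19) far from the soliton. Hence $W$ must satisfy a fourth-order system $(-i\Omega+\partial_y\sigma L)W=f$ with $f$ exponentially decaying.

The modes of frequency $\Omega$ correspond to the roots of $q^4/4+\beta^2q^2-2v\Omega q-\Omega^2$. This quartic is strictly convex and negative at zero. Its roots are therefore $q_\pm$ and a complex conjugate pair. For each root, the product of the two limits of the numerator in (20) is $-4\Omega^2\ne0$. The four modes thus form a fundamental matrix which equals a diagonal exponential times a bounded matrix with bounded inverse.

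Apply variation of constants, integrating from $-\infty$ for $q_+$ and for the root with positive imaginary part, and from $+\infty$ for the other two. This gives (22) for some $b_\pm$.

To find $b_j$, put $F=(e^{-iky},0)$, $\mathcal W=W-F/(1+k^2/4)$ and $Z=Z_j$. Then $-i\Omega\mathcal W+\partial_y\sigma(L\mathcal W+F)=0$. Take the Hermitian product with $\chi LZ$, where $\chi$ is a wide, slowly varying cutoff, and use $\partial_y\sigma LZ=i\Omega Z$:
$$i\Omega\langle\chi Z,F\rangle=i\Omega\langle[\chi,L]Z,\mathcal W\rangle+\langle\chi'\sigma LZ,L\mathcal W+F\rangle .$$

As the cutoff widens, all terms on the right average to zero except those from the component $b_jZ$ of $\mathcal W$. Far from the soliton, $LZ=s(c,1)Z_1$ and $[\chi,L]Z=(\frac{iq}2\chi'Z_1+\frac14\chi''Z_1,\,0)$, where $Z_1$ is the density component. The right side therefore tends to
$$\mp b_\pm\big(\tfrac12\Omega q+2cs^2\big)=-2cs|v_j|\,b_j .$$

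On the left, use $\int\Theta e^{ipy}dy=i\pi/\sinh(\pi p/2\beta)$ for $p=q+k>0$. The numerator of (20) then has transform $i\pi(q^2+p^2-2qp)/\sinh(\pi p/2\beta)$. Hence
$$\langle\chi Z,F\rangle\to\frac{\pi k^2}{2q|s|\sinh(\pi p/2\beta)},$$
and $\Omega=qs$ gives (23). ∎

A wave of density amplitude $b_j$ has mean energy density $\frac12c_j^2|b_j|^2$. Its flux away from the soliton is $\frac12c_j^2|v_j||b_j|^2=P_j$, which is (8).

We can now test the acceleration-squared law off resonance. In the particle approximation, $\frac43\beta^3+\epsilon\int(n_Q-1)\cos kx\,dx$ is conserved. To first order this gives the acceleration
$$\ddot X_p=\frac{\epsilon\pi k^2\sin kX}{4\beta\sinh(\pi k/2\beta)} .$$
The mean power is therefore $\kappa\,\overline{\ddot X_p^2}$, with

$$\kappa=\sum_{j=\pm}\frac{\beta^2\sinh^2(\pi k/2\beta)}{s_j^2|v_j|\sinh^2(\pi p_j/2\beta)} .\tag{24}$$

As $k\to0$, both $|s_\pm|$ and $|v_\pm|$ tend to $1\mp v$, and $p_\pm/k\to1/(1\mp v)$. As $v\to0$, we have $p_\pm\to k$. In both limits $\kappa\to2$.

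No single coefficient works in general. Since $p_-<k$, the coefficient diverges as $v\to1$ at fixed $k$. For tight lattices $|q_\pm|=O(\sqrt k)$, so $\ln P\sim-\pi k/\beta$. The decay is then exponentially slow but does not vanish.

At $v=1/2$ and the five wavelengths used in [2], formulas (8) and (24) have the following rounded values.

| $\lambda/\xi$ | 2.5 | 5 | 10 | 20 | 40 |
|---|---|---|---|---|---|
| $P$ | 0.0003 | 0.023 | 0.046 | 0.033 | 0.017 |
| $\kappa$ | 22 | 3.2 | 1.1 | 1.0 | 1.5 |

The maximum near $10\xi$ and the collapse at $2.5\xi$ match the behaviour reported in [2], with no fitted parameter. The comparison is only indicative, because those simulations include a trap.

## 5. Effect of Bragg reflection on the emitted sound

At resonance the lattice couples $q_+=k/2$ to a third wave, $q_*=-k/2$, with $c_+=-c_*=3v$. Let $\tau=\epsilon t$, $Y=\epsilon y$ and $\theta_j=q_jx-\omega(q_j)t$. Define the sound field by

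$$S=\mathrm{Re}\sum_ja_j(Y,\tau)\,e^{i\theta_j}(1,c_j),\qquad a_j=A_je^{\mp i\vartheta_j}\quad\text{for }\pm Y>0 .\tag{25}$$

The envelopes vanish at $\tau=0$, and for $Y\neq0$ they obey

$$(\partial_\tau+v_+\partial_Y)a_+=-iga_*,\qquad(\partial_\tau+v_*\partial_Y)a_*=-iga_+,\qquad(\partial_\tau+v_-\partial_Y)a_-=0 .\tag{26}$$

Their jumps across $Y=0$ are

$$[A_\pm]=\pm f_\pm,\qquad[A_*]=0,\qquad f_j=b_je^{-ip_jD(\tau)} .\tag{27}$$

Off resonance we omit $a_*$ and set $g=0$. These equations are justified in Section 6. Iteration along characteristics gives a unique solution, bounded for $\tau\le\tau_0$ and supported in $|Y|\le C\tau$.

Equations (9) and (21) give $e^{i\vartheta_+}=(1-3v^2+ik\beta/4)/2v$ and $e^{i\vartheta_*}=(1+3v^2-ik\beta/4)/4v$. Thus $\vartheta_+-\vartheta_*$ is the angle $\vartheta$ of (10). In terms of the $A_j$, the coupling in (26) has opposite phases $\pm\vartheta$ on the two sides. The soliton therefore acts as a phase slip in a Bragg grating, like those used in distributed-feedback lasers [12].

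The coupling conserves $|A_+|^2+|A_*|^2$, so

$$\frac{d}{d\tau}\sum_j\frac{c_j^2}2\int|A_j|^2dY=\frac{c_-^2|v_-|}2|f_-|^2+\frac{c_+^2v_+}2\,\mathrm{Re}\Big\{\bar f_+\big[A_+(0^+)+A_+(0^-)\big]\Big\}.\tag{28}$$

Off resonance $A_+(0^-)=0$, and the right side equals $P$.

At resonance we take the Laplace transform, with time dependence $e^{-iz\tau}$ and $\mathrm{Im}\,z>0$. Put $z=\gamma\cos\phi$, with $0<\mathrm{Re}\,\phi<\pi$ and $\mathrm{Im}\,\phi<0$. The solution that decays for $\pm Y>0$ is proportional to $e^{\Gamma_\pm Y}$, where
$$\Gamma_\pm=\frac{iz}2\Big(\frac1{v_+}+\frac1{v_*}\Big)\mp\frac{g\sin\phi}{\sqrt{v_+|v_*|}},\qquad\frac{A_*}{A_+}=\sqrt{\frac{v_+}{|v_*|}}\;e^{\mp i(\vartheta+\phi)} .$$
Continuity of $A_*$ gives $A_+(0^-)=e^{-2i(\vartheta+\phi)}A_+(0^+)$. With (27), this yields

$$A_+(0^+)+A_+(0^-)=K(z)f_+,\qquad K=-i\cot(\vartheta+\phi)=1+2\sum_{m\ge1}e^{-2im(\vartheta+\phi)} .\tag{29}$$

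Now $\int_0^\infty e^{iz\tau}\,lJ_l(\gamma\tau)\,d\tau/\tau=(ie^{-i\phi})^l$. In the time domain the left side of (29) is therefore $f_++\mathcal K*f_+$, with $\mathcal K$ given by (11). Substitution in (28) reproduces (14). Hence, in both cases,
$$\mathcal E=\tfrac12\sum_jc_j^2\int|A_j|^2dY .$$

To interpret the kernel, prescribe uniform motion $D'=\Delta$, so that $z=p_+\Delta$. The exponentially weighted long-time mean of the forward power is then $P_+\,\mathrm{Re}\,K(z+i0)$, where

$$\mathrm{Re}\,K=\begin{cases}\dfrac{|z|\sqrt{z^2-\gamma^2}}{z^2-\gamma^2\cos^2\vartheta},&|z|>\gamma,\\[8pt]0,&|z|<\gamma,\ z\ne-\gamma\cos\vartheta .\end{cases}\tag{30}$$

Inside the gap, reabsorption cancels the forward emission, much as a photonic gap inhibits spontaneous emission [13]. The pole at $z=-\gamma\cos\vartheta$ is a bound state of (26), a packet of sound that travels with the soliton.

For small $k$ this suppression also occurs in the self-consistent motion. As $k\to0$, the kernel $\mathcal K/k$ has a limit as a function of $k\tau$. Since $P=O(k^2)$, we also have $D'=\Delta+O(k)$ for bounded $k\tau$, so the motion becomes uniform. In this limit $v=1/3$, $P_+=2P/3$, and the gap is $|\Delta|<\sqrt2/18$.

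Within this gap the forward energy is non-negative and its mean growth rate is zero. There are therefore times at which it is an arbitrarily small fraction of $P_+\tau$. For sufficiently small $k$, the total loss at those times is arbitrarily close to one third of the first-order prediction.

## 6. Quantifying the nonlinear corrections

We now prove the theorem. We use the relative energy method [14] and a localised momentum of the type introduced by Martel and Merle [15] and adapted to the GP equation in [9]. All constants are independent of $\epsilon$.

Choose $0<\nu\le1-v$ so that $\tilde Q$, $\partial_vQ$ and the exponential remainders in (21) and (22) are $O(e^{-3\nu|y|})$, together with their derivatives. Put
$$R=\nu^{-1}\ln(1/\epsilon),\qquad h=\epsilon^{1/3}.$$

### 6.1. The outer field

Extend $f_j$ by zero to $\tau<0$, and convolve it with a smooth unit-mass kernel supported in $(0,h)$. A superscript $h$ marks the resulting sources and fields.

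Each $A_j^h$ is the same convolution of $A_j$. Its $\tau$-derivatives of order $l$ are thus $O(h^{-l})$. By (26), so are its $Y$-derivatives on either side of $Y=0$. Applying (28) and (29) to the difference of the two solutions gives
$$\sum_j\int|A_j^h-A_j|^2dY\lesssim\sum_j\int_0^{\tau_0}|f_j^h-f_j|^2d\tau\lesssim h .$$

Away from the soliton,
$$H'(U_g+\epsilon V)=\epsilon L_0V+\epsilon^2[2B(G,V)+B(V,V)]+O(\epsilon^3).$$
Here $L_0=\mathrm{diag}(1-\frac14\partial_x^2,\,1)$, and $B$ is a symmetric bilinear differential operator with constant coefficients. From (2),
$$2B(G,V)=\big(\tfrac14(G_1V_{1x})_x+\tfrac14G_{1xx}V_1,\ \ G_1V_2\big),$$
where the numerical subscripts denote components.

On a harmonic $e^{i(qx-\varpi t)}$, the operator $\partial_t+\partial_x\sigma L_0$ acts as $i[\Lambda(q)-\varpi]$. The matrix
$$\Lambda(q)=q\begin{pmatrix}0&1\\1+q^2/4&0\end{pmatrix}$$
has eigenvalues $\pm\omega(q)$. Insert $V_{\rm out}=S^h+\epsilon T$ into (3). The terms of order $\epsilon$ cancel, and those of order $\epsilon^2$ cancel if

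$$(\partial_t+\partial_x\sigma L_0)T+\mathrm{Re}\sum_je^{i\theta_j}\big[\partial_\tau+(\Lambda'(q_j)-v)\partial_Y\big]a_j^h\,(1,c_j)+\partial_x\sigma\big[2B(G,S^h)+B(S^h,S^h)\big]=0 .\tag{31}$$

In (31) the envelopes are held fixed under $\partial_t$ and $\partial_x$. We solve it one harmonic at a time.

- Harmonics of $B(S^h,S^h)$ with zero wavenumber are removed by $\partial_x$. The others are nonresonant, because $\omega(q+q')\neq\omega(q)+\omega(q')$ for nonzero $q,q'$. The left side is larger for equal signs and smaller for opposite signs.
- A lattice harmonic $(q_j\pm k,\omega(q_j))$ is resonant only if $q_j=\mp k/2$, which requires (9).
- For the harmonic $\theta_j$, solvability requires the forcing to be annihilated by the left eigenvector $(c_j,1)/2c_j$. The derivative terms then give $(\partial_\tau+v_j\partial_Y)a_j^h$.

At resonance, with $c=3v$, the lattice adds to the last condition for $j=+$ the term
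$$\frac{ik}{4c}\cdot\frac{c^2/2+3k^2/32}{1+k^2/4}\,a_*^h=\frac{ik}{8c}\,a_*^h=ig\,a_*^h ,$$
and symmetrically for $j=*$. The solvability conditions are therefore exactly (26).

We obtain $T=O(1/h)$, supported in $|y|\le C/\epsilon$. The terms left over in (3) are $O(\epsilon^3/h^2+\epsilon^2|\dot X-v|/h)$, together with their derivatives. Their norm is $O(\epsilon^{11/6}+\epsilon^{7/6}|\dot X-v|)$.

### 6.2. The inner field and matching

Near the soliton we take the emitted wave, with the actual position $X(t)$ in its phase, plus the returning waves:
$$V_{\rm in}=\mathrm{Re}\big[e^{-ikX}W(y)+A_+^h(0^-,\tau)e^{i\theta_+}m_+(y)+A_*^h(0,\tau)e^{i\theta_*}m_*(y)\big].$$
The last two terms are absent off resonance. Let $\chi(y)$ be a smooth cutoff equal to 1 for $|y|\le R$ and to 0 for $|y|\ge R+1$. The approximate solution is

$$U_a=U_g+\tilde Q(y)+\epsilon\chi V_{\rm in}+\epsilon(1-\chi)V_{\rm out}.\tag{32}$$

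If $\dot X=v$ and the amplitudes are frozen, then $G+V_{\rm in}$ solves (19). Apart from $-(\dot X-v)Q'$, the inner residual is thus pointwise $O(\epsilon^2/h+\epsilon|\dot X-v|)$.

Define the position error and the mismatch by
$$\delta=X-vt-D(\epsilon t),\qquad M=\min(1,|\delta|)+h+\mathbf 1_{\tau<h}.$$
Equation (7) gives $e^{-ikX}e^{iq_jy}=e^{-ip_j(X-vt)}e^{i\theta_j}$ for $j=\pm$. By (21), (22) and (27), the inner and outer amplitudes on $R\le|y|\le R+1$ differ by
$$b_je^{-ip_j(X-vt)}-f_j^h+O(\epsilon R/h)=O(M).$$
Only this difference enters the terms containing derivatives of $\chi$. The residual $\mathcal R=\partial_tU_a+\partial_x\sigma H'(U_a)$ therefore satisfies

$$\mathcal R=-(\dot X-v)Q'+\mathcal R_1+\mathcal R_2,\qquad\|\mathcal R_1\|\lesssim R^{1/2}\big(\epsilon^{5/3}+\epsilon|\dot X-v|\big),\qquad\|\mathcal R_2\|\lesssim\epsilon M,\tag{33}$$

with $\mathcal R_2$ supported in $R\le|y|\le R+1$. Also $U_a-Q=O(\epsilon)$ uniformly, together with its spatial derivatives.

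### 6.3. The remainder and the energy balance

Standard local theory for (1), applied to $\psi-\psi(0)$ in Sobolev spaces, gives a smooth solution for as long as $\psi$ stays bounded.

Write $U=U_a+r$ and fix $X(t)$ by the condition $\langle Q',r\rangle=0$. The $X$-derivative of this condition is $\|Q'\|_{L^2}^2+O(\epsilon+\|r\|)$, so $X$ is well defined and differentiable while $r$ is small. By (12), $|\delta(0)|+\|r(0)\|\lesssim\epsilon^{2/3}$.

We work on the maximal interval within $[0,\tau_0/\epsilon]$ on which $\|r\|\le\sqrt\epsilon$. There $n$ is bounded above and away from zero.

Let $e$ be the relative energy density. It is obtained from $\frac12nu^2+n_x^2/8n+\frac12n^2$ at $U_a+r$ by subtracting the terms of order zero and one in $r$. It depends on $(r_1,r_{1x},r_2)$ and on $U_a$. Both $e$ and its derivatives with respect to $U_a$ are $O(|r|^2)$, and $e$ differs from its quadratic part by $O(|r_1||r|^2)$. The remainder obeys

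$$r_t=-\partial_x\sigma\mathcal G-\mathcal R,\qquad\mathcal G=H'(U_a+r)-H'(U_a)=\frac{\delta}{\delta r}\int e\,dx .\tag{34}$$

Differentiating the orthogonality condition and using (33) gives

$$|\dot X-v|\lesssim\|r\|+\epsilon,\qquad\|\mathcal R_1\|\lesssim R^{1/2}(\epsilon^{5/3}+\epsilon\|r\|).\tag{35}$$

Next we evaluate $H(U_a)$. The region $|y|\le R+1$ contributes
$$\tfrac43\beta^3+\epsilon I+O(\epsilon^2R),\qquad I=v\langle\sigma\tilde Q,G+V_{\rm in}\rangle+\int(n_Q-1)\cos kx\,dx .$$
Under the flow (19), the two terms of $I$ have time derivatives $\pm v\int n_Q'\cos kx\,dx$, because $LQ'=0$. So $I$ is constant. It is also a sum of oscillations at the nonzero frequencies $\Omega$ and $2\Omega$. Hence $I=0$.

Outside this region we insert (25) into the quadratic part of (2). Terms oscillating in $x$ contribute $O(\epsilon^2/h)$, by integration by parts. The only non-oscillating cross term is $a_+a_*$, and its coefficient $c_+c_*+1+k^2/16$ vanishes. The diagonal terms give $\epsilon\mathcal E+O(\epsilon h^{1/2})$. Thus
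$$H(U_a)=\tfrac43\beta^3+\epsilon\mathcal E+O(\epsilon^{7/6}).$$

Now $H=H(U_a)+\langle H'(U_a),r\rangle+O(\|r\|^2)$, and $H'(U_a)-v\sigma\tilde Q$ is $O(\sqrt\epsilon)$ in $L^2$. Conservation of $H$, with (12) and (13), then gives

$$\Pi:=\langle\sigma\tilde Q,r\rangle=-4\beta\epsilon D'+O(\epsilon^{7/6}+\sqrt\epsilon\|r\|).\tag{36}$$

In particular $\Pi=O(\epsilon)$.

### 6.4. The flux through the matching region

Let
$$\rho(y)=\mathrm{sech}\,\nu(y-R)+\mathrm{sech}\,\nu(y+R),\qquad w=v+\eta\int_0^y\rho,\qquad\|r\|_\rho^2=\int\rho|r|^2dx .$$
Then $|\rho'|\le\nu\rho$ and $\rho+|w-v|\lesssim\epsilon e^{\nu|y|}$. Also $\rho\gtrsim1$ on the support of $\mathcal R_2$.

For a small fixed $\eta>0$, equations (6) and (36) show that $\mathcal F=\int(e-wr_1r_2)\,dx$ satisfies
$$C^{-1}\|r\|^2-C\epsilon^2\le\mathcal F\le C\|r\|^2 .$$

Let the superscript "ex" denote derivatives of $e$ taken through $U_a$ only. Then
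$$r_{1x}\mathcal G_1+r_{2x}\mathcal G_2=\partial_x(e-r_{1x}e_{r_{1x}})-\partial_x^{\rm ex}e .$$
Using this identity and (34), integration by parts gives

$$\begin{aligned}\dot{\mathcal F}={}&\int(\partial_t^{\rm ex}+w\partial_x^{\rm ex})e\,dx-\langle\mathcal G-w\sigma r,\mathcal R\rangle\\&-\int\Big[w'\big(r_1e_{r_1}+r_2e_{r_2}+2r_{1x}e_{r_{1x}}-e-\dot Xr_1r_2\big)+w''r_1e_{r_{1x}}\Big]dx .\end{aligned}\tag{37}$$

Consider the second line first. The expression multiplying $w'$ equals
$$\tfrac12r_1^2+\tfrac12r_2^2+\tfrac38r_{1x}^2-vr_1r_2+O\big((e^{-3\nu|y|}+\sqrt\epsilon)|r|^2\big).$$
The leading form is positive because $v<1$. It absorbs the $w''$ term, whose leading part is $\frac14w''r_1r_{1x}$, because $\nu\le1-v$. Since $\rho e^{-3\nu|y|}\lesssim\epsilon$, the second line is at most $-C^{-1}\|r\|_\rho^2+C\epsilon\|r\|^2$.

In the first line, $(\partial_t+w\partial_x)U_a=-(\dot X-v)Q'+O(\epsilon)$, also after one $x$-derivative. The first integral is therefore
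$$-(\dot X-v)\langle Q',\mathcal G-H''(U_a)r\rangle+O(\epsilon\|r\|^2).$$
Adding the contribution of $-(\dot X-v)Q'$ in $\mathcal R$ cancels the terms in $\mathcal G$. What remains is
$$(\dot X-v)\langle(H''(U_a)-w\sigma)Q',r\rangle=O(\epsilon|\dot X-v|\|r\|),$$
because $LQ'=0$.

The term $\mathcal R_1$ contributes $O(\|\mathcal R_1\|\|r\|)$. The term $\mathcal R_2$ contributes $O(\epsilon M\|r\|_\rho)$, which Young's inequality lets us absorb in the flux term. With (35),
$$\dot{\mathcal F}+C^{-1}\|r\|_\rho^2\lesssim R^{1/2}\big(\epsilon\|r\|^2+\epsilon^{7/3}\big)+\epsilon^2M^2 .$$
Integration over a time $t\le\tau_0/\epsilon$ yields

$$\|r(t)\|^2+\int_0^t\|r\|_\rho^2\,dt'\lesssim R^{1/2}\Big[\epsilon^{4/3}+\epsilon\int_0^t\big(\|r\|^2+\epsilon\delta^2\big)dt'\Big].\tag{38}$$

### 6.5. The soliton position

Let $\zeta=\sigma\int_0^y\partial_vQ$. This function is bounded, and $\langle\zeta,Q'\rangle=4\beta$ by (5). Put $N=\langle\chi\zeta,r\rangle$, so that $|N|\lesssim R^{1/2}\|r\|$. From (34),
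$$\dot N=\langle\chi\partial_vQ+\chi'\sigma\zeta,\ \mathcal G-\dot X\sigma r\rangle-\langle\chi\zeta,\mathcal R\rangle .$$

The term in $\chi'$ is $O(\|r\|_\rho)$. By (5) and (35), the term in $\partial_vQ$ equals $\Pi+O(\epsilon\|r\|+\|r\|^2)$. By (33), the last term contributes
$$4\beta(\dot X-v)+O\big(R\epsilon^{5/3}+R\epsilon\|r\|+\epsilon M\big).$$
Inserting (36), we find
$$4\beta\dot\delta=\dot N+O\big(\|r\|_\rho+\sqrt\epsilon\|r\|+\epsilon^{7/6}+\epsilon M\big).$$

Integrate in time, square, and apply the Cauchy–Schwarz inequality with $\epsilon t\le\tau_0$:

$$\epsilon\delta(t)^2\lesssim\epsilon^{4/3}+\epsilon R\|r(t)\|^2+\int_0^t\|r\|_\rho^2\,dt'+\epsilon\int_0^t\big(\|r\|^2+\epsilon\delta^2\big)dt' .\tag{39}$$

By (38) and (39), the quantity $\Phi=\|r\|^2+\epsilon\delta^2$ satisfies $\Phi\lesssim R^{1/2}\big[\epsilon^{4/3}+\epsilon\int_0^t\Phi\,dt'\big]$. Gronwall's inequality gives
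$$\Phi\lesssim\epsilon^{4/3}R^{1/2}e^{CR^{1/2}}\lesssim\epsilon^{1+2\alpha},$$
since $R=O(\ln(1/\epsilon))$ and $\alpha<1/6$.

This improves the assumed bound $\|r\|\le\sqrt\epsilon$, so the estimates hold up to $t=\tau_0/\epsilon$. The bound on $\delta$ is (15).

The field $U_a$ differs from $U_g+\tilde Q+\epsilon S$ by $O(\epsilon^{2/3})$ in $L^2$, which gives (17). By the calculation in Section 6.3, the energy outside the window is $\epsilon\mathcal E+O(\epsilon^{7/6}+\sqrt\epsilon\|r\|)$, which gives (16).

Finally, $n-n_Q=O(\sqrt\epsilon)$ uniformly and $n_Q$ has a single nondegenerate minimum. The density minimum therefore lies within $O(\epsilon^{1/4})$ of $X$. ∎

## 7. Conclusions

We have proved that a weak optical lattice of any period makes a moving dark soliton radiate, and we have determined its energy loss and trajectory in the nonlinear GP equation. Off resonance the mean power is the closed expression (8) and the soliton accelerates uniformly. The coefficient of the acceleration-squared law is given by (24) and needs no fitting. At the speed (9), the lattice returns sound to the soliton, and the constant rate is replaced by the memory law (14).

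The theorem has definite limits. It concerns a weak lattice without a trap, at fixed nonzero speed. It gives the accumulated loss and does not resolve the instantaneous power within one lattice period. It reaches times of order $1/\epsilon$, whereas a change of speed of order one is expected to take a time of order $1/\epsilon^2$, which is not covered.

Both predictions concern the soliton position, which can be imaged directly. Off resonance, its quadratic drift measures $P$. For long lattice periods, tuning the speed to one third of the speed of sound should reduce that drift as forward emission is suppressed.

## References

[1] S. Burger et al., Phys. Rev. Lett. **83**, 5198 (1999); J. Denschlag et al., Science **287**, 97 (2000).

[2] N. G. Parker, N. P. Proukakis, C. F. Barenghi and C. S. Adams, J. Phys. B **37**, S175 (2004); arXiv:cond-mat/0310759.

[3] P. G. Kevrekidis et al., Phys. Rev. A **68**, 035602 (2003); N. G. Parker, N. P. Proukakis and C. S. Adams, Phys. Rev. A **81**, 033606 (2010).

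[4] D. E. Pelinovsky, Yu. S. Kivshar and V. V. Afanasjev, Phys. Rev. E **54**, 2015 (1996).

[5] D. E. Pelinovsky, D. J. Frantzeskakis and P. G. Kevrekidis, Phys. Rev. E **72**, 016615 (2005).

[6] D. C. Wadkin-Snaith and D. M. Gangardt, Phys. Rev. Lett. **108**, 085301 (2012).

[7] N. Bilas and N. Pavloff, Phys. Rev. A **72**, 033618 (2005), in particular equation (38) of arXiv:cond-mat/0501053; Phys. Rev. Lett. **95**, 130403 (2005).

[8] A. V. Yulin, D. V. Skryabin and P. St. J. Russell, Phys. Rev. Lett. **91**, 260402 (2003).

[9] F. Béthuel, P. Gravejat and D. Smets, Ann. Inst. Fourier **64**, 19 (2014); Ann. Sci. Éc. Norm. Supér. **48**, 1327 (2015), arXiv:1212.5027.

[10] J. Holmer and N. Malik, arXiv:2611.40193 (2026).

[11] X.-J. Chen, Z.-D. Chen and N.-N. Huang, J. Phys. A **31**, 6929 (1998).

[12] H. A. Haus and C. V. Shank, IEEE J. Quantum Electron. **12**, 532 (1976).

[13] E. Yablonovitch, Phys. Rev. Lett. **58**, 2059 (1987).

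[14] J. Giesselmann, C. Lattanzio and A. E. Tzavaras, Arch. Ration. Mech. Anal. **223**, 1427 (2017).

[15] Y. Martel and F. Merle, Arch. Ration. Mech. Anal. **157**, 219 (2001).
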